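\documentclass{article}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{latexsym}

\def\rank{\mathop{\rm rank}\nolimits}
\def\lcm{\mathop{\rm lcm}\nolimits}
\def\val{\mathop{\rm val}\nolimits}
\def\ord{\mathop{\rm ord}\nolimits}

\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\KK}{\mathcal K}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Row and column completion of polynomial matrices of given degree, and bounded rank perturbation of pencils}
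\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a polynomial matrix of degree at most $d$ over an algebraically closed field, we characterize the eigenstructures of the matrices of degree at most $d$ obtained from it by adding any number of rows and columns. For $d=1$ this is the general matrix pencil completion problem. The answer consists of two families of explicit inequalities, which must hold for some choice of marked minimal indices; at most one index is marked for each added row or column. With a change in one term of each family, the same inequalities characterize the Kronecker structures that an arbitrary pencil can acquire under a perturbation of bounded rank. Both criteria can be decided in polynomial time if one of the two matrices has full rank. The same is true if the excess of the completion over the minimal case, or the rank of the perturbation, is fixed.
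\end{abstract}

{\bf AMS:} 15A18, 15A22, 15A54, 15A83

\section{Introduction}\label{secintro}

The solutions of a linear system of differential or difference equations are governed by the eigenstructure of a polynomial matrix, that is, by its finite and infinite elementary divisors and its column and row minimal indices. New equations and unknowns add rows and columns to the matrix, and one would like to know which eigenstructures can be reached in this way. For pencils, this question was posed by Loiseau, Mondi\'e, Zaballa and Zagalak \cite{LMZZ}, motivated by design problems in linear control. It is known as the general matrix pencil completion problem.

If the degree is free and only the invariant factors are prescribed, the answer is the interlacing theorem of S\'a and Thompson \cite{Sa,Th}. If only rows are added, the problem was solved for pencils by Dodig \cite{Do08,Do13}. Amparan, Baraga\~na, Marcaida and Roca solved it for polynomial matrices of given degree \cite{ABMR1}, for every partial prescription of the eigenstructure \cite{ABMR1,ABMR2}, and for rational matrices \cite{ABMR3}.

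When both rows and columns are added, one can apply the row completion theorem twice. This gives only an implicit criterion, in which the whole eigenstructure of an intermediate matrix is unknown (see \cite{Han} for a formulation in terms of Kronecker modules). Explicit solutions have been found for pencils under additional hypotheses: when one of them is regular \cite{CaSi,FuSi}, when both have full rank \cite{DS14}, when one has full rank and the other has no elementary divisors \cite{Do16}, when both have only column minimal indices \cite{SzSz}, and when one row and one column are added \cite{DS20a}. The closest antecedent of our work is the solution by Dodig and Sto\v{s}i\'c of the {\em minimal case} \cite{DS19}, in which no more rows and columns are added than are needed to reach the prescribed numbers of minimal indices.

A companion problem is to describe the Kronecker structures that a pencil can acquire under a perturbation of rank at most $\kappa$. It has been solved for two regular pencils \cite{BR19}, for $\kappa=1$ \cite{BR20,DS20b}, for pencils of full rank \cite{DS23}, for pencils without elementary divisors \cite{DS25}, and for one regular pencil when $\kappa$ is as small as possible \cite{DS24}.

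In this paper we give necessary and sufficient conditions for both problems, with no hypothesis on the invariants or on the sizes. Theorem \ref{thmain} treats the completion of polynomial matrices of any degree, and Theorem \ref{thpert} the perturbation of pencils. No intermediate matrix appears in the statements. The only choice left is that of some positions in the lists of minimal indices, which we call marks. Corollaries \ref{correg} and \ref{corregpert} are closed forms for the case in which the final matrix is regular, and Theorem \ref{thalg} gives polynomial time algorithms for finding the marks in a range of cases that includes the minimal one.

\section{Preliminaries}\label{secprel}

Let $\FF$ be an algebraically closed field, and fix an integer $d\geq 1$. We write $t_+=\max\{t,0\}$. A {\em partition} $\bc=(c_1,\dots,c_\ell)$ is a non increasing sequence of non negative integers; zero parts count towards its length. Its sum is $|\bc|$, and $\bc\cup\bu$ consists of the parts of $\bc$ and of $\bu$. Inequalities and maxima of sequences, or of functions, are understood entrywise.

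A polynomial matrix has {\em grade} $d$ if its degree is at most $d$, and a {\em pencil} is a matrix of grade $1$. Let $\OO=\FF[[\varepsilon]]$, with valuation $\val$. The {\em local matrices} of $P\in\FF[s]^{m\times n}$, of grade $d$ and rank $r$, are
$$
P_\lambda=P(\lambda+\varepsilon)\quad(\lambda\in\FF),\qquad P_\infty=\varepsilon^dP(1/\varepsilon).
$$
The valuations of the $r$ nonzero invariant factors of $P_\lambda$ over $\OO$ are the partial multiplicities of $\lambda$. For $k\geq1$, let $w(\lambda,k)$ be the number of them that are at least $k$. We call $w$ the {\em Weyr function} of $P$. It carries the same information as the homogeneous invariant factors $\phi_1\mid\dots\mid\phi_r$. In general, a Weyr function is a finitely supported function $w(\lambda,k)$, with non negative integer values, that is non increasing in $k$. The sum of its values is $|w|$.

The {\em eigenstructure} of $P$ is $(r,w,\bc,\bu)$, where the partitions $\bc$ and $\bu$, of lengths $n-r$ and $m-r$, are its column and row minimal indices. By Kronecker's theorem, pencils with the same eigenstructure are strictly equivalent.

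A M\"obius transformation of grade $d$ preserves the rank and the minimal indices, permutes the points $\lambda$, and commutes with taking submatrices \cite{MMMM}. It can be chosen so that a given nonzero matrix of grade $d$ acquires degree exactly $d$. In this way results stated for degree $d$ extend to grade $d$, as in the next lemma.

\begin{lemma}{\rm (\cite[Theorem 6.5]{DDM}, \cite[Theorem 3.3]{DDV})}\label{lemIST}
Let $w\leq r$ be a Weyr function, and let $\bc,\bu$ be partitions of lengths $n-r$, $m-r$. Then $(r,w,\bc,\bu)$ is the eigenstructure of an $m\times n$ matrix of grade $d$ if and only if
\begin{equation}\label{eqIST}
|w|+|\bc|+|\bu|=rd.
\end{equation}
\end{lemma}

The {\em order} $\ord\VV$ of a subspace $\VV\subseteq\FF(s)^n$ is the sum of its minimal indices. We use three standard facts \cite{Fo}.
\begin{itemize}
\item[(F1)] A subset of a minimal basis is a minimal basis of its span. A polynomial vector of $\VV$ of degree less than $k$ is a combination of the vectors of degree less than $k$ in a minimal basis of $\VV$.
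\item[(F2)] The order of a $j$-dimensional subspace of $\VV$ is at least the sum of the $j$ smallest minimal indices of $\VV$.
\item[(F3)] Let the columns of $X$ be a basis of $\VV$, and let $v_\lambda(X)$ be the least valuation of its maximal minors after substituting $s=\lambda+\varepsilon$ ($s=1/\varepsilon$ if $\lambda=\infty$). Then $\sum_\lambda v_\lambda(X)=-\ord\VV$. Indeed, this holds for a minimal basis, and the sum does not depend on the basis.
\end{itemize}

For two Weyr functions and $j\geq0$ we put
$$
D_j(w',w)=\sum_{\lambda,k}\bigl(w'(\lambda,k)-w(\lambda,k)-j\bigr)_+ .
$$
If $w$ and $w'$ correspond to the chains $\phi_1\mid\dots\mid\phi_r$ and $\psi_1\mid\dots\mid\psi_{r'}$, and $\phi_i=1$ for $i<1$, then
\begin{equation}\label{eqlcm}
D_j(w',w)=\sum_{i=1}^{r'-j}\bigl(\deg\lcm(\phi_{i+j+r-r'},\psi_i)-\deg\phi_{i+j+r-r'}\bigr).
\end{equation}
The difference $D_{j-1}-D_j$ is the number of pairs $(\lambda,k)$ at which $w'-w\geq j$. Hence $D_j$ is convex in $j$. We call a partition {\em balanced} if its parts differ by at most one; it is then majorized by every partition of the same length and sum. Therefore, if $w\leq w'\leq w+e$ and $\bb$ is balanced, of length $e$ and sum $D_0(w',w)$, then
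\begin{equation}\label{eqbal}
D_j(w',w)\leq b_{j+1}+\dots+b_e,\quad 0\leq j\leq e.
\end{equation}

These are the two problems that we study.

\begin{problem}\label{prob1}
Given $P\in\FF[s]^{m\times n}$ of grade $d$ and $p,q\geq0$, determine the eigenstructures of the $(m+p)\times(n+q)$ matrices $\begin{bmatrix}P&Y\\W&Z\end{bmatrix}$ of grade $d$.
\end{problem}

\begin{problem}\label{prob2}
Given a pencil $P$ and $\kappa\geq0$, determine the eigenstructures of the pencils $Q$ such that $\rank(Q-P)\leq\kappa$.
\end{problem}

We will rely on the solution of Problem \ref{prob1} for $q=0$, which is expressed through the generalized majorization of Dodig and Sto\v{s}i\'c.

\begin{definition}{\rm \cite{DS10}}
Let $\bc,\bg,\ba$ be non increasing integer sequences of lengths $\ell$, $\ell-x$, $x$. Put $g_i=+\infty$ for $i<1$, $g_i=-\infty$ for $i>\ell-x$, and $h_j=\min\{i: g_{i-j+1}<c_i\}$. We write $\bc\prec'(\bg,\ba)$ if $g_i\geq c_{i+x}$ for $1\leq i\leq\ell-x$, $|\bc|=|\bg|+|\ba|$, and
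$$
\sum_{i=1}^{h_j}c_i-\sum_{i=1}^{h_j-j}g_i\leq\sum_{i=1}^ja_i,\quad 1\leq j\leq x.
$$
\end{definition}

Only the two extreme cases of the row completion theorem are needed: either all the new rows increase the rank, or none does. We have translated them by means of (\ref{eqlcm}).

\begin{theorem}{\rm (\cite[Theorem 4.2]{ABMR1})}\label{throw}
Let $P\in\FF[s]^{m\times n}$ have degree $d$ and eigenstructure $(r,w,\bc,\bu)$. Let $z\geq1$, and let $w_1$ be a Weyr function.
\begin{itemize}
\item[(a)] Let $\bg$ be a partition of length $n-r-z$. Assume that $w\leq w_1\leq w+z$ and $\bc\prec'(\bg,\ba)$, where $a_i=D_{i-1}(w_1,w)-D_i(w_1,w)-d$. Then $z$ rows of grade $d$ can be added to $P$ to obtain the eigenstructure $(r+z,w_1,\bg,\bu)$.
\item[(b)] Let $\bv$ be a partition of length $m-r+z$ with at least as many nonzero parts as $\bu$. Assume that $w-z\leq w_1\leq w$ and $\bv\prec'(\bu,\bb)$, where $b_i=D_{i-1}(w,w_1)-D_i(w,w_1)$. Then $z$ rows of grade $d$ can be added to $P$ to obtain the eigenstructure $(r,w_1,\bc,\bv)$.
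\end{itemize}
\end{theorem}

Our conditions are stated in terms of the following notion.

\begin{definition}\label{defmark}
Let $\bc$ be a partition of length $\ell$. A {\em set of $x$ marks} in $\bc$ is a set of positions $\mu=\{\mu_1<\dots<\mu_x\}\subseteq\{1,\dots,\ell\}$. We put $\mu_0=0$, and $\bc^\mu$ is the partition formed by the unmarked parts. For a partition $\bg\geq\bc^\mu$ of length $\ell-x$, let
$$
T_i(\bc,\mu,\bg)=\sum_{l>\mu_i}c_l-\sum_{l>\mu_i-i}g_l,\quad 0\leq i\leq x.
$$
A {\em marking} of a pair of partitions $(\bc,\bc')$ consists of sets of marks $\mu$ in $\bc$ and $\mu'$ in $\bc'$ that leave the same number of parts unmarked. Its {\em tail sums} are
$$
G_i=T_i(\bc,\mu,\bg),\qquad G'_i=T_i(\bc',\mu',\bg),\qquad\mbox{where }\ \bg=\max\{\bc^\mu,(\bc')^{\mu'}\}.
$$
\end{definition}

Thus $T_i$ is the sum of the last $x-i$ marked parts, minus the amounts by which the unmarked parts after position $\mu_i$ fall short of the corresponding parts of $\bg$. In particular,
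\begin{equation}\label{eqT}
T_0=|\bc|-|\bg|,\qquad T_x\leq0,
\end{equation}
and $T_i$ is non increasing in $\bg$. If $\bc=\bg\cup\bb$ and the parts of $\bb$ are marked, then $T_i=b_{i+1}+\dots+b_x$.

From now on, a marking $(\mu,\mu')$ of the column minimal indices $(\bc,\bc')$ has $x$ and $x'$ marks, maximum $\bg$ and tail sums $G_i,G'_i$. A marking $(\nu,\nu')$ of the row minimal indices $(\bu,\bu')$ has $y$ and $y'$ marks, maximum $\bff$ and tail sums $H_j,H'_j$. Moreover,
$$
A_j=D_j(w',w),\qquad B_j=D_j(w,w').
$$

\section{Row and column completion for polynomial matrices}\label{seccompl}

In this section we solve Problem \ref{prob1}. The proof is given in Subsections \ref{subnec} and \ref{subsuf}.

\subsection{Prescription of the eigenstructure}

\begin{theorem}{\rm (Prescription of the eigenstructure)}\label{thmain}
Let $P\in\FF[s]^{m\times n}$ have grade $d$ and eigenstructure $(r,w,\bc,\bu)$. Let $p,q\geq0$, and let $(r+\rho,w',\bc',\bu')$ be the eigenstructure of some $(m+p)\times(n+q)$ matrix of grade $d$. There exist $Y,W,Z$ of grade $d$ such that
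$$
Q=\begin{bmatrix}P&Y\\W&Z\end{bmatrix}
$$
has eigenstructure $(r+\rho,w',\bc',\bu')$ if and only if there are markings of $(\bc,\bc')$ and of $(\bu,\bu')$ such that $e:=\rho-x-y\geq0$ and
\begin{align}
A_{i+j+e}&\leq G_i+H_j+(x+y-i-j)d, && 0\leq i\leq x,\ \ 0\leq j\leq y,\label{eqA}\\
B_{i+j+e}&\leq G'_i+H'_j, && 0\leq i\leq x',\ \ 0\leq j\leq y'.\label{eqB}
\end{align}
\end{theorem}

\begin{remark}\label{remmain}\
\begin{enumerate}
\item Comparing lengths gives $x-x'=\rho-q$ and $y-y'=\rho-p$. Hence
\begin{equation}\label{eqfour}
\begin{array}{ll}
x+y+e=\rho,&\quad x+y'+e=p,\\
x'+y+e=q,&\quad x'+y'+e=p+q-\rho.
\end{array}
\end{equation}
There are $p+q-2e$ marks in all. We call $\min\{\rho,p,q,p+q-\rho\}$ the {\em excess}. It is zero exactly in the minimal case of \cite{DS19}, which includes row completion.
\item Necessity holds over every field, by extension of scalars. The proof of sufficiency only requires that $\FF$ be infinite and contain the finite eigenvalues of $w$ and $w'$. Some such hypothesis is needed: the $1\times1$ zero pencil can be completed to a $2\times2$ pencil with determinant $s^2+1$ over $\mathbb C$, but not over $\mathbb R$.
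\item The problem for rational matrices reduces to Theorem \ref{thmain}. As in \cite{ABMR3}, one multiplies by a common multiple of the given and prescribed denominators and takes $d$ large enough.
\end{enumerate}
\end{remark}

\subsection{Necessity of the conditions}\label{subnec}

All the necessary conditions in this paper come from one inequality, in which the added rows and columns may have different grades. A {\em bordering} of $P$ with row grades $\omega_l$ and column grades $\theta_l$ is a polynomial matrix
$$
R=\begin{bmatrix}P&Y\\W&Z\end{bmatrix}
$$
in which row $l$ of $W$ has grade $\omega_l$, column $l$ of $Y$ has grade $\theta_l$, and the entry $(l,l')$ of $Z$ has grade $\omega_l+\theta_{l'}-d$ (it is zero if this number is negative). We put $R_\lambda=R(\lambda+\varepsilon)$, and $R_\infty$ is obtained from $R(1/\varepsilon)$ by multiplying each entry by $\varepsilon$ raised to its grade. These local matrices have the rank of $R$, and they define its Weyr function.

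\begin{proposition}\label{propkey}
Let $P$ have grade $d$ and eigenstructure $(r,w,\bc,\bu)$, and let $R$ be a bordering of $P$ with rank $r+\bar\rho$ and Weyr function $\bar w$. Let $\bc^0$, of length $n-r-x$, be the column minimal indices of $\begin{bmatrix}P\\W\end{bmatrix}$, and let $\bu^0$, of length $m-r-y$, be the row minimal indices of $\begin{bmatrix}P&Y\end{bmatrix}$.

Then $e:=\bar\rho-x-y\geq0$, and there are sets $\mu$ of $x$ marks in $\bc$ and $\nu$ of $y$ marks in $\bu$, with $\bc^\mu\leq\bc^0$ and $\bu^\nu\leq\bu^0$, having the following property. For $0\leq i\leq x$ and $0\leq j\leq y$ there are a set $I$ of $x-i$ rows of $W$ and a set $J$ of $y-j$ columns of $Y$ such that
$$
D_{i+j+e}(\bar w,w)\leq T_i(\bc,\mu,\bc^0)+T_j(\bu,\nu,\bu^0)+\sum_{l\in I}\omega_l+\sum_{l\in J}\theta_l.
$$
\end{proposition}
{\bf Proof.}
{\em The marks.} Take a minimal basis of the right null space $\KK$ of $P$, with degrees $c_1\geq\dots\geq c_{n-r}$. Let $\VV_h$ be the span of its vectors in positions greater than $h$, and let $\KK_0=\KK\cap\ker W$. Mark the position $h$ if $W\VV_{h-1}\neq W\VV_h$. There are $\dim W\KK=x$ marks, and $\dim(\VV_h\cap\KK_0)$ is the number of unmarked positions greater than $h$.

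Let $h$ be the $l$-th unmarked position, so that $\dim(\VV_h\cap\KK_0)=n-r-x-l$. If $c^0_l<c_h$, then the last $n-r-x-l+1$ vectors of a minimal basis of $\KK_0$ would lie in $\VV_h$, by (F1). This is impossible, so $\bc^\mu\leq\bc^0$. The marks $\nu$ are defined in the same way from the left null space of $P$ and from $Y$.

{\em A count of zeros.} Fix $i$, and put $\VV=\VV_{\mu_i}$ and $\VV^0=\VV\cap\KK_0$. Then $\dim\VV^0=n-r-x-(\mu_i-i)$, and (F1), (F2) give
$$
\ord\VV-\ord\VV^0\leq T_i(\bc,\mu,\bc^0).
$$
Since $\dim W\VV=x-i$, there is a submatrix $W_I$ of $x-i$ rows whose kernel on $\VV$ is $\VV^0$.

Given $\lambda$, substitute $s=\lambda+\varepsilon$ (or $s=1/\varepsilon$) and extend scalars to $\FF((\varepsilon))$. The vectors of $\VV$ with entries in $\OO$ form a free $\OO$-module, and those of $\VV^0$ form a direct summand of it. Let the columns of $X_\lambda$ be a basis of a complement. Then $P_\lambda X_\lambda=0$, and $W_{I,\lambda}X_\lambda$ is square and nonsingular.

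Let $X^0$ and $[X^0\ X^1]$ be bases of $\VV^0$ and $\VV$ over $\FF(s)$. Modulo $\VV^0$ we have $X^1=X_\lambda C$, where $\val\det C=v_\lambda([X^0\ X^1])-v_\lambda(X^0)$. Hence $\val\det(W_{I,\lambda}X_\lambda)$ equals
$$
v_\lambda(W_IX^1)-v_\lambda([X^0\ X^1])+v_\lambda(X^0),
$$
plus $\sum_{l\in I}\omega_l$ when $\lambda=\infty$. Summing over $\lambda$ and using (F3),
\begin{equation}\label{eqzeros}
\sum_\lambda\val\det(W_{I,\lambda}X_\lambda)=\ord\VV-\ord\VV^0+\sum_{l\in I}\omega_l\leq T_i(\bc,\mu,\bc^0)+\sum_{l\in I}\omega_l.
\end{equation}
Likewise, for each $j$ there are a set $J$ of $y-j$ columns and matrices $X'_\lambda$ over $\OO$, with $y-j$ rows, such that $X'_\lambda P_\lambda=0$ and
\begin{equation}\label{eqzeros2}
\sum_\lambda\val\det(X'_\lambda Y_{J,\lambda})\leq T_j(\bu,\nu,\bu^0)+\sum_{l\in J}\theta_l.
\end{equation}

{\em The local inequality.} Fix $\lambda$, and choose $L,M$ over $\OO$ such that $\Delta=LP_\lambda M$ is the nonsingular $r\times r$ block of the Smith form of $P_\lambda$. Let the constant matrices $E_I$ and $E_J$ select the rows in $I$ and the columns in $J$. Then
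$$
N:=\begin{bmatrix}0&E_I\\L&0\\X'_\lambda&0\end{bmatrix}R_\lambda
\begin{bmatrix}X_\lambda&M&0\\0&0&E_J\end{bmatrix}
=\begin{bmatrix}W_{I,\lambda}X_\lambda&*&*\\0&\Delta&*\\0&0&X'_\lambda Y_{J,\lambda}\end{bmatrix}
$$
is nonsingular of size $r+x+y-i-j$. Taking $i=j=0$ shows that $e\geq0$.

Let $w^*(k)$ be the number of invariant factors of $N$ of valuation at least $k$. The $l$-th invariant factor of $R_\lambda$ divides the $l$-th invariant factor of $N$. Counting those of valuation less than $k$, we get
$$
r+x+y-i-j-w^*(k)\leq r+\bar\rho-\bar w(\lambda,k),
$$
that is, $\bar w(\lambda,k)-(i+j+e)\leq w^*(k)$. On the other hand, the cokernel of $\Delta$ is a subquotient of the cokernel of $N$, so $w(\lambda,k)\leq w^*(k)$. Therefore
\begin{align*}
\sum_k\bigl(\bar w(\lambda,k)-w(\lambda,k)-i-j-e\bigr)_+&\leq\sum_k\bigl(w^*(k)-w(\lambda,k)\bigr)\\
&=\val\det(W_{I,\lambda}X_\lambda)+\val\det(X'_\lambda Y_{J,\lambda}).
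\end{align*}
Summing over $\lambda$ and using (\ref{eqzeros}) and (\ref{eqzeros2}) completes the proof.
\hfill$\Box$

\medskip
\noindent{\bf Proof of the necessity in Theorem \ref{thmain}.}
The matrix $Q$ is a bordering of $P$ with all grades equal to $d$. Proposition \ref{propkey} gives partitions $\bc^0,\bu^0$, marks $\mu,\nu$, and $e=\rho-x-y\geq0$.

Next consider
$$
R=\left[\begin{array}{cc|c}P&Y&0\\W&Z&I_p\\\hline 0&I_q&0\end{array}\right]
$$
as a bordering of $Q$ with all row and column grades equal to $0$. Each $R_\lambda$ is equivalent over $\OO$ to $P_\lambda\oplus I_{p+q}$, so $R$ has rank $r+p+q$ and Weyr function $w$. The right null space of the first two block columns of $R$ is that of $\begin{bmatrix}P\\W\end{bmatrix}$, padded with zeros, and the same holds on the left. So Proposition \ref{propkey}, applied to $Q$ and $R$, involves the same $\bc^0$ and $\bu^0$. It gives marks $\mu',\nu'$, and its integer $e$ is $p+q-\rho-x'-y'=\rho-x-y$.

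Now $(\mu,\mu')$ and $(\nu,\nu')$ are markings, with $\bg\leq\bc^0$ and $\bff\leq\bu^0$. Replacing $\bc^0,\bu^0$ by $\bg,\bff$ does not decrease any $T_i$. Hence the two applications of the proposition yield (\ref{eqA}) and (\ref{eqB}).
\hfill$\Box$

\subsection{Sufficiency of the conditions}\label{subsuf}

We first rewrite Theorem \ref{throw} in terms of marks. By transposition, the next lemma also holds for columns, with the roles of the column and row minimal indices exchanged.

\begin{lemma}\label{lemstep}
Let $P$ have grade $d$ and eigenstructure $(r,w,\bc,\bu)$, and let $w_1$ be a Weyr function.
\begin{itemize}
\item[(a)] Let $\mu$ be a set of $x$ marks in $\bc$, and let $\bg\geq\bc^\mu$ be a partition. Assume that $w_1\geq w$ and
$$
D_i(w_1,w)\leq T_i(\bc,\mu,\bg)+(x-i)d,\quad 0\leq i\leq x,
$$
with equality for $i=0$. Then $x$ rows of grade $d$ can be added to $P$ to obtain the eigenstructure $(r+x,w_1,\bg,\bu)$.
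\item[(b)] Let $\nu$ be a set of $y$ marks in a partition $\bv$, with $\bu\geq\bv^\nu$. Assume that $w_1\leq w$ and
$$
D_j(w,w_1)\leq T_j(\bv,\nu,\bu),\quad 0\leq j\leq y,
$$
with equality for $j=0$. Then $y$ rows of grade $d$ can be added to $P$ to obtain the eigenstructure $(r,w_1,\bc,\bv)$.
\end{itemize}
\end{lemma}
{\bf Proof.}
By (\ref{eqT}), $w_1\leq w+x$ in (a), and $w_1\geq w-y$ in (b). If there are no marks, the target is the eigenstructure of $P$. Let $P=0$. In (a), add a matrix of full row rank $x$ with Weyr function $w_1$ and column minimal indices $\bg$, which exists by Lemma \ref{lemIST}. In (b) we have $|\bv|=0$, and we add zero rows. In the remaining cases we may assume that $\deg P=d$, and we check the hypotheses of Theorem \ref{throw}.

(a) For the sequence $\ba$ of that theorem, $|\ba|=T_0$ and $a_1+\dots+a_j\geq T_0-T_j$. Also $g_l\geq c^\mu_l\geq c_{l+x}$. Fix $j\geq1$. If $i<\mu_j$, at most $j-1$ of the first $i$ positions are marked, so $g_{i-j+1}\geq c_i$. Thus $\mu_j\leq h_j$. Put $\Phi(h)=\sum_{l\leq h}c_l-\sum_{l\leq h-j}g_l$. For $\mu_j\leq h<h_j$,
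$$
\Phi(h+1)-\Phi(h)=c_{h+1}-g_{h-j+1}\leq c_h-g_{h-j+1}\leq0.
$$
Hence $\Phi(h_j)\leq\Phi(\mu_j)=T_0-T_j\leq a_1+\dots+a_j$, and $\bc\prec'(\bg,\ba)$.

(b) The same argument gives $\bv\prec'(\bu,\bb)$. Let $\eta$ be the number of nonzero parts of $\bv$, and let $j$ of them be marked. The positions $l$ with $\nu_j<l\leq\eta$ are unmarked, so $v_l\leq u_{l-j}$. Therefore
$$
0\leq T_j(\bv,\nu,\bu)\leq-\sum_{l>\eta-j}u_l,
$$
and $\bu$ has at most $\eta$ nonzero parts.
\hfill$\Box$

\medskip
The next three lemmas are combinatorial. They will provide the Weyr functions of the intermediate matrices.

\begin{lemma}\label{lemconvex}
Let $C_0,\dots,C_{x+y}$ be a convex sequence of non negative integers, and let $\Gamma_0,\dots,\Gamma_x$ and $\Theta_0,\dots,\Theta_y$ be integers with $\Gamma_x\leq 0$, $\Theta_y\leq0$. Then $C_{i+j}\leq\Gamma_i+\Theta_j$ for all $i,j$ if and only if there are partitions $\ba$, $\bb$ of lengths $x$, $y$ such that
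\begin{itemize}
\item[(i)] $\sum_{l>i}a_l\leq\Gamma_i$ for $0\leq i\leq x$, and $\sum_{l>j}b_l\leq\Theta_j$ for $0\leq j\leq y$;
\item[(ii)] for $0\leq l\leq x+y$, the $x+y-l$ smallest parts of $\ba\cup\bb$ have sum at least $C_l$.
\end{itemize}
In that case one can take $|\ba|=\Gamma_0$ and $|\bb|=\Theta_0$.
\end{lemma}
{\bf Proof.}
Clearly (i) and (ii) imply the inequalities. Conversely, the inequalities force $\Gamma_x=\Theta_y=0$ and then $\Gamma_i,\Theta_j\geq0$. A maximum of convex sequences is convex, so $\Gamma$ has a largest convex integer minorant. It agrees with $\Gamma$ at $0$ and at $x$, because sufficiently steep integer lines through these two points lie below $\Gamma$. For each $j$, the sequence $i\mapsto C_{i+j}-\Theta_j$ is a convex integer minorant of $\Gamma$. So the inequalities persist when $\Gamma$ is replaced by its largest minorant, and we can then do the same with $\Theta$. Now $a_i=\Gamma_{i-1}-\Gamma_i$ and $b_j=\Theta_{j-1}-\Theta_j$ define partitions satisfying (i), and the sum in (ii) is $\min_{i+j=l}(\Gamma_i+\Theta_j)$.
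\hfill$\Box$

\begin{lemma}\label{lemsplit}
Let $w\leq w_2$ be Weyr functions, and let $\Gamma,\Theta$ be as in Lemma \ref{lemconvex}. Assume that $D_{i+j}(w_2,w)\leq\Gamma_i+\Theta_j$ for all $i,j$, with equality for $i=j=0$. Then there is a Weyr function $w_1$ with $w\leq w_1\leq w_2$ and
$$
D_i(w_1,w)\leq\Gamma_i\quad(0\leq i\leq x),\qquad D_j(w_2,w_1)\leq\Theta_j\quad(0\leq j\leq y),
$$
with equality for $i=0$ and for $j=0$.
\end{lemma}
{\bf Proof.}
Apply Lemma \ref{lemconvex} with $C_l=D_l(w_2,w)$, taking $|\ba|=\Gamma_0$ and $|\bb|=\Theta_0$. The numbers $C_{l-1}-C_l$ form the conjugate of the list of values of $w_2-w$, and by (ii) this conjugate majorizes $\ba\cup\bb$. By the Gale--Ryser theorem \cite{Ga,Ry}, there is a $0$--$1$ matrix with rows indexed by the pairs $(\lambda,k)$, row sums $w_2-w$, and column sums $a_1,\dots,a_x,b_1,\dots,b_y$.

Let $\delta(\lambda,k)$ be the number of ones of a row in the first $x$ columns, and let $w_1=w+\delta$. At least $(\delta-i)_+$ of these ones lie in columns $i+1,\dots,x$, so $\sum(w_1-w-i)_+\leq\Gamma_i$. In the same way, $\sum(w_2-w_1-j)_+\leq\Theta_j$. Equality holds for $i=0$ and for $j=0$.

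It remains to make $w_1$ monotone. If $w_1(\lambda,k)<w_1(\lambda,k+1)$, exchange these two values. As $w$ and $w_2$ are non increasing in $k$, we still have $w\leq w_1\leq w_2$. The two new values of $w_1-w$ lie between the two old ones and have the same sum, and likewise for $w_2-w_1$. By convexity, none of the sums above increases. After finitely many exchanges $w_1$ is a Weyr function.
\hfill$\Box$

\begin{lemma}\label{lemslack}
Let $e\geq0$, $S\geq A_e$ and $S'\geq B_e$ be integers. If $e=0$, assume that $|w|+S=|w'|+S'$. Then there are Weyr functions $w_2\geq w$ and $w_3\geq w'$ such that $-e\leq w_3-w_2\leq e$ and
$$
\begin{array}{lll}
D_0(w_2,w)=S,&\quad D_l(w_2,w)=A_{l+e}&\quad(l\geq1),\\
D_0(w_3,w')=S',&\quad D_l(w_3,w')=B_{l+e}&\quad(l\geq1).
\end{array}
$$
\end{lemma}
{\bf Proof.}
Choose $\lambda_1$ at which $w$ and $w'$ vanish. Away from $\lambda_1$, put $w_2=\max\{w,w'-e\}$ and $w_3=\max\{w',w-e\}$; these differ by at most $e$. At $\lambda_1$, let $w_2$ be $1$ for $k\leq S-A_e$, let $w_3$ be $1$ for $k\leq S'-B_e$, and let both be $0$ otherwise. If $e=0$, the hypothesis gives $S-A_0=S'-B_0$, so $w_2=w_3$. The stated values of $D_l$ follow from the definitions.
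\hfill$\Box$

\medskip
\noindent{\bf Proof of the sufficiency in Theorem \ref{thmain}.}
Put $S=G_0+H_0+(x+y)d$ and $S'=G'_0+H'_0$. By (\ref{eqT}) and (\ref{eqIST}),
$$
|w'|+S'=|w|+S+ed.
$$
By (\ref{eqA}) and (\ref{eqB}), $S\geq A_e$ and $S'\geq B_e$. Let $w_2,w_3$ be given by Lemma \ref{lemslack}, so that $|w_3|=|w_2|+ed$.

By (\ref{eqA}), Lemma \ref{lemsplit} applies to $w\leq w_2$ with $\Gamma_i=G_i+(x-i)d$ and $\Theta_j=H_j+(y-j)d$; let $w_1$ be the function it gives. By (\ref{eqB}), it applies to $w'\leq w_3$ with $\Gamma=G'$ and $\Theta=H'$; let $w_4$ be the function it gives. Finally, let $w_-=\min\{w_2,w_3\}$, and let $\bb$ be the balanced partition of length $e$ and sum $|w_2|-|w_-|$. We enlarge $P$ in six steps.
$$
\begin{array}{lll}
\mbox{added}&\mbox{eigenstructure obtained}&\mbox{Lemma \ref{lemstep}}\\\hline
x\mbox{ rows}&(r+x,\ w_1,\ \bg,\ \bu)&\mbox{(a), marks }\mu\\
y\mbox{ columns}&(r+x+y,\ w_2,\ \bg,\ \bff)&\mbox{(a), marks }\nu\\
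e\mbox{ rows}&(r+x+y,\ w_-,\ \bg,\ \bff\cup\bb)&\mbox{(b), parts of }\bb\mbox{ marked}\\
e\mbox{ columns}&(r+\rho,\ w_3,\ \bg,\ \bff)&\mbox{(a), parts of }\bb\mbox{ marked}\\
y'\mbox{ rows}&(r+\rho,\ w_4,\ \bg,\ \bu')&\mbox{(b), marks }\nu'\\
x'\mbox{ columns}&(r+\rho,\ w',\ \bc',\ \bu')&\mbox{(b), marks }\mu'
\end{array}
$$
In the first two and the last two steps, the hypotheses of Lemma \ref{lemstep} are the conclusions of Lemma \ref{lemsplit}. In the two middle steps they follow from (\ref{eqbal}), since $w_2-w_-\leq e$, $w_3-w_-\leq e$, and $(b_1+d,\dots,b_e+d)$ is balanced with sum $|w_3|-|w_-|$. By (\ref{eqfour}), we have added $p$ rows and $q$ columns.
\hfill$\Box$

\begin{example}
Let $P$ be an $8\times8$ pencil with $r=6$, $w=0$ and $\bc=\bu=(3,0)$. Take $p=q=2$ and $\rho=3$, so that the excess is $1$ and $\bc'=(c')$, $\bu'=(u')$. The interlacing theorem only requires $w'\leq3$.

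Here $x,y\in\{1,2\}$ and $x+y\leq3$. If $x=1$, the conditions imply $G_1=0$ and $G'_0\geq0$. Thus either $\mu_1=1$ and $c'=0$, or $\mu_1=2$ and $c'\geq3$. The same holds for the rows.
\begin{itemize}
\item For $c'=u'=1$ we would need $x=y=2$. There is no completion, whatever $w'$ is.
\item For $c'=1$, $u'=0$ we must take $x=2$, $y=1$, $e=0$, with $G=(3,0,0)$ and $H=(3,0)$. The conditions are $A_1\leq5$, $A_2\leq1$, $A_3=0$. As $|w'|=8$, a completion exists if and only if $w'\leq3$ and $w'$ takes the value $3$ at most once.
\item For $c'=u'=0$, the choice $x=y=e=1$, $\mu_1=\nu_1=1$ works for every $w'\leq3$ with $|w'|=9$.
\end{itemize}
\end{example}

If the completion is regular, that is, square and nonsingular, then every minimal index of $P$ must be marked. We obtain a version of the interlacing theorem that respects the degree. For $d=1$ this case was solved in \cite{CaSi}.

\begin{corollary}{\rm (Completion to a regular matrix)}\label{correg}
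In Theorem \ref{thmain}, let $m+p=n+q=r+\rho$, and let $z_1\leq\dots\leq z_{m+n-2r}$ be the parts of $\bc\cup\bu$. A completion with Weyr function $w'$ exists if and only if $e=p+r-n\geq0$, $B_e=0$, and
$$
A_{\rho-k}\leq z_1+\dots+z_k+kd,\quad 0\leq k\leq m+n-2r.
$$
\end{corollary}
{\bf Proof.}
We have $x=n-r$, $y=m-r$, $x'=y'=0$ and $G'_0=H'_0=0$. The least value of $G_i+H_j$ with $x+y-i-j=k$ is $z_1+\dots+z_k$.
\hfill$\Box$

\section{Bounded rank perturbation for matrix pencils}\label{secpert}

In this section $d=1$, and we solve Problem \ref{prob2}.

\begin{theorem}{\rm (Prescription of the eigenstructure after a perturbation)}\label{thpert}
Let $P$ and $Q$ be $m\times n$ pencils with eigenstructures $(r,w,\bc,\bu)$ and $(r+\rho,w',\bc',\bu')$, and let $\kappa\geq0$. There is a pencil $\Pi$ of rank at most $\kappa$ such that $P+\Pi$ is strictly equivalent to $Q$ if and only if there are markings of $(\bc,\bc')$ and of $(\bu,\bu')$ such that $e:=\kappa-x-y'\geq0$ and
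\begin{align}
A_{i+j+e}&\leq G_i+H_j+\min\{x+y-i-j,\kappa\}, &&0\leq i\leq x,\ 0\leq j\leq y,\label{eqAp}\\
B_{i+j+e}&\leq G'_i+H'_j+\min\{x'+y'-i-j,\kappa\}, &&0\leq i\leq x',\ 0\leq j\leq y'.\label{eqBp}
\end{align}
\end{theorem}

\begin{remark}
Here $x-x'=y-y'=\rho$. Hence $x+y'=x'+y$, and the conditions are symmetric in $P$ and $Q$.
\end{remark}

Reducing perturbation problems to completion problems is the method of \cite{BR20,DS14,DS20b}. We use it in the following form, where a {\em line} is a row or a column.

\begin{lemma}\label{lemzig}
Let $P$ and $Q$ be $m\times n$ pencils. Assume that $P$ is obtained from $Q$ by a sequence of strict equivalences, deletions of lines, and $\kappa$ additions of lines. Then $\rank(Q'-P)\leq\kappa$ for some $Q'$ strictly equivalent to $Q$.
\end{lemma}
{\bf Proof.}
Along the sequence we maintain a pencil $X$ that contains, up to strict equivalence, both $Q$ and the current pencil as submatrices. Initially $X=Q$. When a line is added to the current pencil, we display that pencil as a submatrix of $X$ and add the same line, extended by zeros, to $X$.

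At the end $X$ has size $(m+a)\times(n+b)$ with $a+b=\kappa$. Moreover, $P=LXM$ and $Q=L'XM'$ for constant matrices $L,L'$ of rank $m$ and $M,M'$ of rank $n$. The row spaces of $L$ and $L'$ meet in dimension at least $m-a$. So $\rank(UL'-L)\leq a$ for some invertible $U$, and likewise $\rank(M'V-M)\leq b$ for some invertible $V$. Then
$$
UQV-P=(UL'-L)XM'V+LX(M'V-M)
$$
has rank at most $\kappa$.
\hfill$\Box$

\medskip
The second lemma uses an auxiliary eigenvalue to replace added rows by deleted columns. It also holds after transposition.

\begin{lemma}\label{lemtrade}
Let $P$ be a pencil with eigenstructure $(r,w,\bc,\bu)$, and let $w_1\geq w$ be a Weyr function vanishing at $\lambda_0\in\FF$. Let $\chi$ be the indicator function of $(\lambda_0,1)$, and let $\sigma\geq0$. Assume that the hypotheses of Lemma \ref{lemstep}(a) hold with $w_1+\sigma\chi$ in place of $w_1$. Then a pencil with eigenstructure $(r+x-\sigma,w_1,\bg,\bu)$ can be obtained from $P$ by adding $x-\sigma$ rows, applying a strict equivalence, and deleting $\sigma$ columns.
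\end{lemma}
{\bf Proof.}
Let $X=\begin{bmatrix}P\\W\end{bmatrix}$ have eigenstructure $(r+x,w_1+\sigma\chi,\bg,\bu)$. Then $\rank P(\lambda_0)=r$ and $\rank X(\lambda_0)=r+x-\sigma$. After constant row operations that leave $P$ unchanged, the last $\sigma$ rows of $W$ vanish at $\lambda_0$. They are therefore of the form $(s-\lambda_0)W_0$ with $W_0$ constant, and $\rank W_0=\sigma$ because $\rank X=r+x$. After constant column operations, $X$ becomes
$$
\begin{bmatrix}N&N'\\0&(s-\lambda_0)I_\sigma\end{bmatrix},
$$
where $[N\ N']$ is strictly equivalent to $P$ with $x-\sigma$ rows added.

The pencil $N$ has rank $r+x-\sigma$ and the same column minimal indices as $X$. Its left null space has dimension $m-r$ and contains that of $P$, padded with zeros, so its row minimal indices are $\bu$. For $\lambda\neq\lambda_0$, $X_\lambda$ is equivalent to $N_\lambda\oplus I_\sigma$, so the Weyr function of $N$ equals $w_1$ away from $\lambda_0$. Comparing (\ref{eqIST}) for $X$ and $N$ shows that it vanishes at $\lambda_0$.
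\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thpert}.}
Assume that $Q=P+\Pi$ with $\rank\Pi\leq\kappa$. A Kronecker block of rank $k$ has $k$ rows or $k$ columns. Hence $\Pi=UV$, where $U$ has $\kappa$ columns, of grades $\theta_l$, and $V$ has $\kappa$ rows, of grades $\omega_l$, with $\{\omega_l,\theta_l\}=\{0,1\}$ for each $l$. Consider the borderings
$$
\begin{bmatrix}P&U\\V&-I_\kappa\end{bmatrix}\qquad\mbox{and}\qquad\begin{bmatrix}Q&-U\\V&-I_\kappa\end{bmatrix}.
$$
Their local matrices are equivalent to $Q_\lambda\oplus I_\kappa$ and $P_\lambda\oplus I_\kappa$, respectively. Since $\ker P\cap\ker V=\ker Q\cap\ker V$, and similarly on the left, Proposition \ref{propkey} involves the same $\bc^0$ and $\bu^0$ for both. It also gives the same integer
$$
e=\kappa+\rho-x-y=\kappa-\rho-x'-y'=\kappa-x-y'\geq0.
$$
For all $I$ and $J$,
$$
\sum_{l\in I}\omega_l+\sum_{l\in J}\theta_l\leq\#(I\cup J)\leq\min\{\#I+\#J,\kappa\}.
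$$
As in Subsection \ref{subnec}, the marks form two markings with $\bg\leq\bc^0$ and $\bff\leq\bu^0$, and (\ref{eqAp}) and (\ref{eqBp}) follow.

Conversely, assume that the conditions hold. By symmetry we may take $\rho\geq0$. Put
$$
\sigma=(x+y-\kappa)_+=(\rho-e)_+,\qquad e_0=\rho-\sigma=\min\{\rho,e\}.
$$
For $l\geq0$ we have
\begin{equation}\label{eqmin}
\begin{array}{l}
\min\{x+y-l,\kappa\}=x+y-l-(\sigma-l)_+,\\
\min\{x'+y'-l,\kappa\}=x'+y'-l.
\end{array}
\end{equation}
Let $S=G_0+H_0+x+y-\sigma$ and $S'=G'_0+H'_0+x'+y'$. Then $S\geq A_e$, $S'\geq B_e$, and (\ref{eqIST}) gives $|w|+S=|w'|+S'+e_0$. Lemma \ref{lemslack} provides $w_2$ and $w_3$, with $|w_2|=|w_3|+e_0$. Choose $\lambda_0\in\FF$ at which both vanish, and let $\chi$ be the indicator function of $(\lambda_0,1)$.

{\em Starting from $P$.} We have $D_l(w_2+\sigma\chi,w)=D_l(w_2,w)+(\sigma-l)_+$. By (\ref{eqAp}) and (\ref{eqmin}), Lemma \ref{lemsplit} applies to $w\leq w_2+\sigma\chi$ with $\Gamma_i=G_i+x-i$ and $\Theta_j=H_j+y-j$. The function it gives has the form $w_1+\sigma_1\chi$, with $w\leq w_1\leq w_2$ and $0\leq\sigma_1\leq\sigma$. Apply Lemma \ref{lemtrade} with $\mu,w_1,\sigma_1$, and then its transpose with $\nu,w_2,\sigma-\sigma_1$. We reach a pencil $P_1$ with eigenstructure
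$$
(r+x+y-\sigma,\ w_2,\ \bg,\ \bff),
$$
and $\sigma$ lines have been deleted on the way.

{\em Starting from $Q$.} By (\ref{eqBp}), Lemma \ref{lemsplit} and Lemma \ref{lemstep}(a), we can add $x'$ rows and $y'$ columns to $Q$ to obtain $(r_1,w_3,\bg,\bff)$, where $r_1=r+\rho+x'+y'$. Let $w_-=\min\{w_2,w_3\}$, and let $\bb$ be balanced, of length $e$ and sum $|w_3|-|w_-|$. By (\ref{eqbal}) and Lemma \ref{lemstep}(b), adding $e$ rows gives $(r_1,w_-,\bg,\bff\cup\bb)$.

The function $w_2+(e-e_0)\chi$ lies between $w_-$ and $w_-+e$, and its sum is $|w_-|+|\bb|+e$. By (\ref{eqbal}), the transpose of Lemma \ref{lemtrade} applies with the parts of $\bb$ marked. Adding $e_0$ columns and deleting $e-e_0$ rows, we obtain $(r_1+e_0,w_2,\bg,\bff)$. Since $r_1+e_0=r+x+y-\sigma$, this pencil is strictly equivalent to $P_1$.

We now go from $Q$ to $P_1$, and then reverse the steps that led from $P$ to $P_1$. The total number of lines added is
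$$
x'+y'+e+e_0+\sigma=x+y'+e=\kappa.
$$
The result follows from Lemma \ref{lemzig}.
\hfill$\Box$

\medskip
If one pencil is regular there is only one pair of markings. The following corollary covers every $\kappa$; the cases $\rho=0$ and $\kappa=\rho$ were studied in \cite{BR19} and \cite{DS24}, respectively.

\begin{corollary}{\rm (Perturbation to a regular pencil)}\label{corregpert}
In Theorem \ref{thpert}, let $Q$ be regular, and let $z_1\leq\dots\leq z_{2\rho}$ be the parts of $\bc\cup\bu$. The perturbation exists if and only if $\kappa\geq\rho$, $B_{\kappa-\rho}=0$, and
$$
A_{\kappa+\rho-k}\leq z_1+\dots+z_k+\min\{k,\kappa\},\quad 0\leq k\leq2\rho.
$$
\end{corollary}
{\bf Proof.}
We have $x=y=\rho$, $x'=y'=0$ and $e=\kappa-\rho$. The rest is as in Corollary \ref{correg}.
\hfill$\Box$

\section{Choice of the markings}\label{secalg}

If lower bounds for its tail sums are given, a marking can be found without any search. This task is closely related to the double generalized majorization problem solved in \cite{DS22}.

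\begin{lemma}\label{lemgreedy}
Let $\bc,\bc'$ have lengths $\ell,\ell'$, let $\ell-x=\ell'-x'\geq0$, and let integers $\gamma_0,\dots,\gamma_x$ and $\gamma'_0,\dots,\gamma'_{x'}$ be given. The following procedure, in at most $\ell^2+\ell'^2+1$ rounds, finds a marking with $x$ and $x'$ marks such that $G\geq\gamma$ and $G'\geq\gamma'$, or shows that none exists.

Start with $\mu_i=i$ and $\mu'_i=i$. If $G_i<\gamma_i$ for some $i\geq1$, move $\mu_i$ one place to the right, pushing the later marks as far as is needed to keep them distinct. Do the same with $\mu'_i$ if $G'_i<\gamma'_i$. Repeat, and stop with a negative answer if an inequality of index $0$ fails or a mark leaves its partition.
\end{lemma}
{\bf Proof.}
Let $(\tilde\mu,\tilde\mu')$ be any solution, with maximum $\tilde\bg$ and tail sums $\tilde G,\tilde G'$. We claim that $\mu\leq\tilde\mu$ and $\mu'\leq\tilde\mu'$ throughout. This holds at the start. If it holds at some stage, then $\bg\leq\tilde\bg$, because removing earlier parts leaves smaller ones. So $\mu_i=\tilde\mu_i$ implies $G_i\geq\tilde G_i\geq\gamma_i$. A failure at $i$ therefore forces $i\geq1$ and $\mu_i<\tilde\mu_i$, and the move preserves the claim. The same applies to $\mu'$. Every move increases the sum of the marked positions, which gives the bound.
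\hfill$\Box$

\medskip
In the next theorem the input consists of the two eigenstructures, and the eigenvalues serve only as labels.

\begin{theorem}{\rm (Polynomial time cases)}\label{thalg}
The existence of the markings can be decided in time polynomial in $d$ and the sizes of the matrices in each of the following cases.
\begin{itemize}
\item[(i)] In Theorems \ref{thmain} and \ref{thpert}, if at least one of $P$, $Q$ has full row or column rank.
\item[(ii)] In Theorem \ref{thpert}, if $\kappa$ is bounded by a constant.
\item[(iii)] In Theorem \ref{thmain}, if the excess $\min\{\rho,p,q,p+q-\rho\}$ is bounded by a constant.
\end{itemize}
\end{theorem}
{\bf Proof.}
By (\ref{eqIST}), all tail sums are polynomially bounded. We try every pair $(x,y)$; it determines $x'$, $y'$ and $e$.

(i) By transposition, assume that $\bu$ or $\bu'$ is empty. Then every part of $\bu$ and $\bu'$ is marked, so $H$ and $H'$ are known. The conditions become lower bounds for $G$ and $G'$, and Lemma \ref{lemgreedy} applies.

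(ii) There are at most $2\kappa$ marks, so we can try all the markings.

(iii) By (\ref{eqfour}), one of $x'+y$, $x+y'$, $x+y$, $x'+y'$ is bounded.

Let $x'+y$ be bounded. We try all values $\gamma'_0,\dots,\gamma'_{x'}$ and $\eta_0,\dots,\eta_y$ for the tail sums $G'$ and $H$. We ask that $G'\geq\gamma'$ and $H\geq\eta$, and that (\ref{eqA}) and (\ref{eqB}) hold with $\eta$ and $\gamma'$ in place of $H$ and $G'$. These are separate lower bounds for the two markings, so Lemma \ref{lemgreedy} applies to each. The case $x+y'$ is the transpose of this one.

Let $x+y$ be bounded. We try all $\mu$ and $\nu$, and all values $\gamma$ and $\eta$ for $G$ and $H$ that satisfy (\ref{eqA}). It remains to find $\mu'$ and $\nu'$ such that $G\geq\gamma$, $H\geq\eta$ and (\ref{eqB}) holds.

We choose the marks $\mu'_i$ from last to first. The {\em state} at level $i$ is the pair $(\mu'_i,\sum_{l>\mu'_i-i}g_l)$, and it determines $G'_i$. The state at level $x'$ is determined by $\mu'_{x'}$. Choosing $\mu'_{i-1}$ determines the new parts
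$$
g_l=\max\{c^\mu_l,c'_{l+i-1}\},\quad \mu'_{i-1}-(i-1)<l\leq\mu'_i-i,
$$
and hence the next state. An inequality $G_k\geq\gamma_k$ involves $\bg$ only through $\sum_{l>\mu_k-k}g_l$, so it can be tested when that sum is first reached. Thus the sets $\mu'$ with $G\geq\gamma$ are the paths from level $x'$ to level $0$ in a graph of polynomial size. The same holds for $\nu'$.

By Lemma \ref{lemconvex} with $C_l=B_{l+e}$, (\ref{eqB}) is equivalent to the existence of partitions $\ba,\bb$ satisfying (i) and (ii) of that lemma for $\Gamma=G'$ and $\Theta=H'$. We generate the parts of $\ba\cup\bb$ in increasing order, descending one level in the first graph for each part of $\ba$ and one level in the second for each part of $\bb$. To test the conditions of Lemma \ref{lemconvex} at each step, it suffices to record the two levels and states, the two partial sums and the last part. This is a reachability problem in a graph of polynomial size.

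If $x'+y'$ is bounded, we exchange the primed and unprimed data, and use $\Gamma_i=G_i+(x-i)d$, $\Theta_j=H_j+(y-j)d$ and $C_l=A_{l+e}$.
\hfill$\Box$

\medskip
In particular, (iii) covers the addition of any number of rows together with a fixed number of columns. It also covers any number of rows and columns when the increase of the rank is fixed.

\section{Conclusions}

Theorem \ref{thmain} characterizes the eigenstructures obtained by adding rows and columns to a polynomial matrix of given degree, and for $d=1$ it gives necessary and sufficient conditions for the general matrix pencil completion problem. Its proof builds the completion from six one-sided completions. Theorem \ref{thpert} gives the corresponding characterization for bounded rank perturbations of arbitrary pencils. In both, necessity holds over every field, and sufficiency over every infinite field containing the eigenvalues.

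The criteria involve a finite choice of marks. This choice disappears when the final matrix is regular, and it can be made in polynomial time in the cases of Theorem \ref{thalg}. No polynomial bound is claimed outside those cases. Perturbations of matrices of degree greater than one are not treated here.

\end{document}
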